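\documentclass[11pt]{amsart}

\usepackage{amsmath, amssymb, enumitem}
\usepackage{fullpage}

\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\newtheorem{theo}[prop]{Theorem}

\theoremstyle{definition}
\newtheorem{defi}[prop]{Definition}

\theoremstyle{remark}
\newtheorem{rem}[prop]{Remark}

\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\s}{\mathfrak{s}}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}

\title[Finite growth in positive characteristic]
{Contragredient Lie superalgebras of finite growth in positive characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Over a field of odd characteristic, we read off the growth of a symmetrizable contragredient Lie superalgebra from the Tits cone of its Weyl groupoid. The growth is linear if the cone is a halfspace, and exponential if it is neither a halfspace nor the whole space. Over $\overline{\FF}_p$, linear growth leads to twisted loop superalgebras. For Lie algebras we list the matrices of finite growth: Kac's list from characteristic zero persists in characteristic at least five, and four further types occur in characteristic three.
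\end{abstract}

\maketitle

\section{Introduction}

A square matrix $A$ and a choice of parities define a contragredient Lie superalgebra $\g(A)$. In characteristic zero one knows when $\g(A)$ has finite, that is polynomial, growth. For Lie algebras this is the theorem of Kac \cite{K68} which singles out the Cartan matrices of finite and affine type. It was extended to symmetrizable superalgebras by van de Leur \cite{vdL}, and beyond the symmetrizable case by Hoyt and Serganova \cite{HS}.

In characteristic $p$, the finite dimensional $\g(A)$ were classified by Weisfeiler and Kac \cite{WK}, with an addition by Skryabin \cite{Sk}, and in the super case by Bouarroudj, Grozman and Leites \cite{BGL}. To our knowledge, the infinite dimensional ones of finite growth have not been determined. The arguments of characteristic zero depend on infinite root strings and on positivity of integers, and neither survives reduction modulo $p$.

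On the other hand, finiteness of root strings means that one can reflect at every simple root, so that $\g(A)$ has a Weyl groupoid. Cuntz, M\"uhlherr and Weigel \cite{CMW} realized any Weyl groupoid with a root system as a simplicial arrangement on an open convex cone, its Tits cone. Our aim is to show that the shape of this real cone decides the growth of the modular superalgebra. There are two steps. Unless the homogeneous components of $\g(A)$ have bounded dimension, the growth is exponential (Section \ref{sec:exp}). If they have bounded dimension, the roots are periodic and the cone is a halfspace or the whole space (Section \ref{sec:per}).

\begin{theo}[Cor.\ \ref{cor:main}]\label{thm:main}
Let $k$ be a field of characteristic $p>2$. Let $A\in k^{n\times n}$, $n\ge2$, be indecomposable and symmetrizable, with arbitrary parities, and let $T\subseteq\RR^n$ be its Tits cone.
\begin{enumerate}
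\item If $T=\RR^n$, then $\g(A)$ is finite dimensional.
\item If $T$ is an open halfspace, then $\g(A)$ is infinite dimensional and the components of its principal grading have bounded dimension. If moreover $k=\overline{\FF}_p$, then $[\g(A),\g(A)]$ modulo its centre is a twisted loop superalgebra $\bigoplus_{m\in\ZZ}\s_{m\bmod N}\otimes t^m$, where $\s$ is a finite dimensional simple Lie superalgebra graded by $\ZZ/N\ZZ$.
\item In all other cases $\g(A)$ has exponential growth.
\end{enumerate}
\end{theo}

For Lie algebras we work out this criterion and obtain the modular version of Kac's theorem.

\begin{theo}[Cor.\ \ref{cor:list}]\label{thm:list}
Let $k$ be a field of characteristic $p>2$, and let $A\in k^{n\times n}$, $n\ge2$, be indecomposable with $a_{ij}=0\Leftrightarrow a_{ji}=0$. If $p=3$, assume that $A$ is symmetrizable. The Lie algebra $\g(A)$ has finite growth if and only if, up to rescaling rows, renumbering and reflections, one of the following holds.
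\begin{enumerate}[label=\textup{(\alph*)}]
\item $A$ is the reduction modulo $p$ of a generalized Cartan matrix of finite or affine type whose entries are greater than $-p$.
\item $p=3$ and $n=2$.
\item $p=3$ and $A=\left(\begin{smallmatrix}a&a&0\\a&a+b&b\\0&b&b\end{smallmatrix}\right)$ with $a,b\in k^\times$.
\item $p=3$ and $A=\left(\begin{smallmatrix}x&1&0\\1&1&1\\0&1&1\end{smallmatrix}\right)$ with $x\in k$.
\item $p=3$ and $A=\left(\begin{smallmatrix}0&1&0&0\\1&1&1&0\\0&1&1&1\\0&0&1&1\end{smallmatrix}\right)$.
\end{enumerate}
Otherwise $\g(A)$ has exponential growth.
\end{theo}

We do not treat $p=2$. For superalgebras, and for Lie algebras with $p=3$, we leave the non-symmetrizable case open, and for superalgebras we do not turn the criterion into a list. On the quantum side, finite growth of Nichols algebras of diagonal type in characteristic zero was characterized by Angiono and Garc\'ia Iglesias \cite{AG}, and Nichols algebras whose Tits cone is a halfspace appear in \cite{C18} and \cite{LL}.

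Section \ref{sec:prel} fixes notation and constructs the Tits cone of $\g(A)$. Sections \ref{sec:exp} and \ref{sec:per} contain the two steps described above. The classification for Lie algebras is carried out in Section \ref{sec:lie}.

\section{Contragredient Lie superalgebras}\label{sec:prel}

\subsection{Root spaces}

Throughout, $k$ has characteristic $p>2$ and $I=\{1,\dots,n\}$ with $n\geq2$. Let $Q=\ZZ^I$ with standard basis $(\alpha_i)$, and fix a parity homomorphism $Q\to\ZZ/2\ZZ$. We consider matrices $A=(a_{ij})\in k^{I\times I}$ satisfying
\begin{equation}\label{zero}
a_{ij}=0\iff a_{ji}=0.
\end{equation}
The \textit{graph} of $A$ has an edge between $i\ne j$ if $a_{ij}\neq0$. We assume that it is connected, that is, $A$ is indecomposable.

\begin{defi}
Choose a finite dimensional vector space $\h$ with linearly independent elements $h_i$ and linearly independent forms $\alpha_j\in\h^*$ such that $\alpha_j(h_i)=a_{ij}$. Consider the $Q$-graded Lie superalgebra generated by $\h$ in degree $0$ and by $e_i,f_i$ in degrees $\pm\alpha_i$, subject to
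\[
[\h,\h]=0,\quad [h,e_j]=\alpha_j(h)e_j,\quad [h,f_j]=-\alpha_j(h)f_j,\quad [e_i,f_j]=\delta_{ij}h_i .
\]
Its quotient by the largest $Q$-graded ideal meeting $\h$ trivially is $\g=\g(A)=\bigoplus_{\gamma\in Q}\g_\gamma$. The \textit{roots} are the elements of $\Delta=\{\gamma\ne0\mid\g_\gamma\ne0\}$.

The \textit{height} of $\gamma\in Q$ is the sum of its coordinates. Let $\g_m$ be the sum of the $\g_\gamma$ of height $m$, and put $d_m=\dim\g_m$. We say that $\g$ has \textit{finite growth} if $d_1+\dots+d_m$ is bounded by a polynomial in $m$, and \textit{exponential growth} if it is at least $q^m$ for some $q>1$ and all large $m$.
\end{defi}

Roots are elements of $Q$. The linear form which a root defines on $\h$ depends only on its class modulo $p$.

The following facts are proved as in \cite[Chapters 1 and 2]{K90}; see \cite{BGL} for the modular super setting. Rescaling the rows of $A$ does not change $\g$. We have $\Delta=-\Delta$, and the coordinates of a root are all $\geq0$ or all $\le0$. Furthermore,
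\begin{equation}\label{trans}
x\in\g_m,\ m\ge1,\ [f_i,x]=0\text{ for all }i\quad\Longrightarrow\quad x=0,
\end{equation}
and similarly for $m\le-1$ and the $e_i$. By iterating \eqref{trans}, one sees that $\dim\g_\gamma$ is the rank of a matrix whose entries are universal integer polynomials in those $a_{ij}$ with $i,j$ in the support of $\gamma$. In particular, a principal submatrix of $A$ has the same root multiplicities as $A$ on its support.

We call $A$ \textit{symmetrizable} if it becomes symmetric after rescaling rows. This always holds if its graph is a tree. For symmetric $A$, define a bilinear form $Q\times Q\to k$ by $(\alpha_i,\alpha_j)=a_{ij}$, and put $h_\gamma=\sum\gamma_ih_i$ for $\gamma=\sum\gamma_i\alpha_i$. Then $\g$ has an invariant form $(\cdot\,|\,\cdot)$ which pairs $\g_\gamma$ perfectly with $\g_{-\gamma}$, and
\begin{equation}\label{form}
[x,y]=(x|y)\,h_\gamma\qquad\text{for }x\in\g_\gamma,\ y\in\g_{-\gamma}.
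\end{equation}

\subsection{Reflections}

Reflections of modular contragredient algebras are well known, see \cite{Sk}, \cite{BGL} and \cite{AA}. We include the formulas that we need.

For $i\neq j$, the space $\g_{\alpha_j+r\alpha_i}$ is spanned by $u_r=(\ad e_i)^re_j$. Induction gives $[f_i,u_r]=\pm\kappa_ru_{r-1}$, where
\begin{equation}\label{kappa}
\begin{aligned}
&\kappa_r=r\bigl(a_{ij}+\tfrac{r-1}{2}a_{ii}\bigr) &&\text{if $\alpha_i$ is even},\\
&\kappa_{2l}=l\,a_{ii},\quad \kappa_{2l+1}=a_{ij}+l\,a_{ii} &&\text{if $\alpha_i$ is odd}.
\end{aligned}
\end{equation}
Since $\kappa_{2p}=0$, there is a largest $m_{ij}\geq0$ with $\kappa_1\cdots\kappa_{m_{ij}}\neq0$. The element $[f_j,u_r]=\pm a_{ji}(\ad e_i)^{r-1}e_i$ vanishes whenever $\kappa_r=0$. Thus, by \eqref{trans}, $\alpha_j+r\alpha_i$ is a root exactly for $0\le r\le m_{ij}$.

\begin{lem}\label{refl}
Fix $i\in I$. Put $\alpha_i'=-\alpha_i$, $h_i'=-h_i$, and for $j\neq i$
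\[
\alpha_j'=\alpha_j+m_{ij}\alpha_i,\qquad h_j'=h_j+m_{ij}\frac{a_{ji}}{a_{ij}}h_i,
\]
where $h_j'=h_j$ if $a_{ij}=0$. Then $\g$ is the contragredient Lie superalgebra with simple roots $\alpha_j'$ and matrix $A'=(\alpha_l'(h_j'))_{j,l}$.
\end{lem}
\begin{proof}
Choose non-zero $e_j'\in\g_{\alpha_j'}$ and $f_j'\in\g_{-\alpha_j'}$. For $j\neq l$ the difference $\alpha_j'-\alpha_l'$ is not a root, so $[e_j',f_l']=0$. The submatrix on $\{i,j\}$ is symmetrizable, and \eqref{form} shows that $[e_j',f_j']$ is a non-zero multiple of $h_j'$. Together with $\h$, the new elements generate $\g$, because $\kappa_1\cdots\kappa_{m_{ij}}\neq0$. Finally, $\g$ has no non-zero graded ideal meeting $\h$ trivially.
\end{proof}

\begin{defi}
We call $A'$ the \textit{reflection of $A$ at $i$}. The matrix $A$ is \textit{regular} if \eqref{zero} holds for all its iterated reflections. In this case the ordered bases of $Q$ obtained from $(\alpha_i)$ by iterated reflections are the \textit{bases} of $\g$. The set of their elements is the set $R$ of \textit{real roots}. The \textit{Cartan matrix} at a base is the integer matrix with diagonal entries $2$ and other entries $-m_{ij}$.

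We call $A$ \textit{integral} if all $\alpha_i$ are even, $a_{ii}\ne0$, and $a_{ij}\in\FF_p\,a_{ii}$ for all $i,j$.
\end{defi}

\begin{rem}\label{rem:reg}
\begin{enumerate}
\item A symmetric matrix is regular, because its matrix at the base $(\beta_i)$ is $((\beta_i,\beta_j))_{i,j}$.
\item After rescaling, an integral matrix is the reduction of a generalized Cartan matrix $C$ with entries greater than $-p$. Then $m_{ij}=-c_{ij}$ and $A'=A$. So $A$ is regular, and its bases form an orbit of the Weyl group of $C$.
\item Reflections preserve a decomposition of the graph into two unconnected parts. Hence the graph is connected at every base.
\end{enumerate}
\end{rem}

\subsection{The Tits cone}

Let $A$ be regular. Put $V=\Hom(Q,\RR)$, and for $\gamma\in Q$ write $\gamma^\perp$ and $\gamma^+$ for the subsets of $V$ on which $\gamma$ is zero and positive, respectively. The \textit{chamber} of a base $B$ is $K^B=\bigcap_{\beta\in B}\beta^+$. The \textit{Tits cone} $T$ is the convex hull of all chambers.

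Every root has constant sign on each chamber, and the reflection at $\beta\in B$ changes only the signs of the multiples of $\beta$. The bases and their Cartan matrices form a connected, simply connected Cartan graph, and $R$ is a root system for it in the sense of \cite{HY}, \cite[Section 3.2]{CMW}. Only the Coxeter relation needs a comment. Suppose the span of $\beta_i,\beta_j\in B$ contains exactly $2m$ real roots. Alternating reflections at $i$ and $j$ then pass through the $2m$ sectors of a line arrangement. They end at a base with the same positive roots and the same labels, which is $B$. So the following result applies.

\begin{theo}[{\cite[Section 4]{CMW}}]\label{cmw}
The set $T$ is an open convex cone. The hyperplanes $\beta^\perp$, $\beta\in R$, meet $T$ and are locally finite in $T$. The connected components of their complement in $T$ are the chambers $K^B$.
\end{theo}

\begin{lem}\label{real}
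If $\gamma\in\Delta$ and $\gamma^\perp$ meets $T$, then $\gamma\in R\cup2R$ and $\dim\g_\gamma=1$. Moreover, the conditions $T=V$, $|R|<\infty$ and $\dim\g<\infty$ are equivalent.
\end{lem}
\begin{proof}
The non-empty open subset $\gamma^\perp\cap T$ of $\gamma^\perp$ meets no chamber. By Theorem \ref{cmw} it is covered by a locally finite family of hyperplanes $\beta^\perp$. Hence $\gamma$ is a positive multiple of an element $\beta$ of some base. Only $\beta$ and $2\beta$ can be roots, each of multiplicity one.

If $T=V$, local finiteness at $0$ shows that $R$ is finite, and then $\dim\g<\infty$ by the first part. If $\dim\g<\infty$, then $R$ is finite. If $R$ is finite, crossing walls leads to every region of the finite arrangement, so $T=V$.
\end{proof}

\section{Exponential growth}\label{sec:exp}

Kac \cite{K68} detects infinite growth by finding root vectors which behave like a new set of Chevalley generators. The next lemma is a version of this idea which can be iterated in characteristic $p$.

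\begin{lem}\label{double}
Let $N\geq4$, and let $\beta_1,\dots,\beta_N$ be positive roots, not necessarily distinct, all congruent to some $c\in Q$ modulo $2pQ$. Suppose that $x_a\in\g_{\beta_a}$ and $y_a\in\g_{-\beta_a}$ satisfy $[x_a,y_b]=0$ for $a\neq b$, and that $c([x_a,y_a])\neq0$ for all $a$. Then $\g$ has exponential growth.
\end{lem}
\begin{proof}
The $x_a$ are linearly independent. Put $\eta_a=[x_a,y_a]$, and rescale so that $c(\eta_a)=1$. Let $\varepsilon=1$ if $c$ is even and $\varepsilon=-1$ if $c$ is odd. For $a<b$ put $x_{ab}=[x_a,x_b]$ and $y_{ab}=[y_a,y_b]$. Then
\[
[x_{ab},y_a]=\varepsilon x_b,\qquad [x_{ab},y_b]=-x_a,\qquad [x_{ab},y_l]=0\quad(l\neq a,b).
\]
It follows that $[x_{ab},y_{a'b'}]=0$ for $(a,b)\neq(a',b')$, and that $[x_{ab},y_{ab}]=\varepsilon(\eta_a+\eta_b)$. The form $2c$ takes the value $4\varepsilon\neq0$ on this element. So the $x_{ab},y_{ab}$ satisfy the hypothesis again, with $2c$ in place of $c$ and $\binom N2\geq N^2/3$ in place of $N$.

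Let $H$ be the largest height of the $\beta_a$. After $r$ steps we have at least $3(4/3)^{2^r}$ linearly independent elements of positive height at most $2^rH$. Hence $d_1+\dots+d_m\geq(4/3)^{m/2H}$ for all $m\geq H$.
\end{proof}

\begin{prop}\label{bounded}
Let $A$ be symmetrizable. If $\g$ does not have exponential growth, then the sequence $(d_m)$ is bounded.
\end{prop}
\begin{proof}
We may assume that $A$ is symmetric. For $c\in Q/2pQ$ let $\g_{m,c}$ be the sum of the $\g_\gamma$ with $\gamma\in c$ of height $m$. There are finitely many classes $c$, so it suffices to bound $N=\dim\g_{m,c}$.

Suppose first that $(c,c)\neq0$ and $m\geq1$. Choose dual bases of root vectors in $\g_{m,c}$ and $\g_{-m,-c}$. The difference of two distinct roots of equal height is not a root. By \eqref{form}, the chosen vectors therefore satisfy the relations of Lemma \ref{double}. Hence $N\le3$.

Next suppose that $(c,c)=0$, that $(c,\alpha_i)\neq0$ for some $i$, and that $m\geq2$. Since $h_i=[e_i,f_i]$ acts on $\g_{m,c}$ by a non-zero scalar, the map $x\mapsto([e_i,x],[f_i,x])$ is injective. So for a suitable sign, $U=\g_{m\pm1,c'}$ with $c'=c\pm\alpha_i$ has dimension at least $N/2$. Note that $(c,c')\neq0$. If $(c',c')\ne0$, the first case gives $N\le6$.

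If $(c',c')=0$, then $(c+c',c+c')=2(c,c')\neq0$. Assuming $N>0$, choose $x\in\g_{m,c}$ and $y\in\g_{-m,-c}$ with $[x,y]=h_c$. The map $\ad y$ sends $U$ into the line $ke_i$ or $kf_i$. On its kernel, $(\ad y)(\ad x)$ acts by the non-zero scalar $\pm(c,c')$. Thus $\ad x$ embeds this kernel into $\g_{2m\pm1,c+c'}$. The first case gives $N/2-1\le3$, that is, $N\le8$.

Finally suppose that $(c,Q)=0$ and $m\geq3$. By \eqref{trans}, $\g_{m,c}$ embeds into $\bigoplus_i\g_{m-1,c-\alpha_i}$. No row of $A$ is zero, so each class $c-\alpha_i$ falls under one of the previous cases. Hence $N\le8n$.
\end{proof}

Without an invariant form we use real roots instead, and separate them inside the Tits cone.

\begin{prop}\label{nonsym}
If $A$ is integral and not symmetrizable, then $\g$ has exponential growth.
\end{prop}
\begin{proof}
Let $C$ be as in Remark \ref{rem:reg}, with Weyl group $W$. The graph of $C$ contains a cycle, and $C$ is not of type $A_{n-1}^{(1)}$. So the Coxeter group $W$ is irreducible, infinite and not affine. By a theorem of Edgar \cite{Ed}, such a group contains universal reflection subgroups of every finite rank. The canonical generators $t_1,\dots,t_N$ of a reflection subgroup belong to positive real roots $\beta_a$ with $t_a(\beta_b)>0$ for $a\ne b$, see \cite{Dy}. Taking $N$ large, we find four of these roots which are congruent modulo $2pQ$.

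Let $K$ be the chamber of $(\alpha_i)$, and let $\beta_a\ne\beta_b$ be among the four roots. Then $\beta_a-\beta_b$ is negative on $t_aK$ and positive on $t_bK$. As $T$ is convex, $(\beta_a-\beta_b)^\perp$ meets $T$. But $\beta_a-\beta_b$ is divisible by $p$, whereas real roots are primitive. By Lemma \ref{real} it is not a root.

The matrix at every base is $A$, so $\beta_a$ does not vanish on $[\g_{\beta_a},\g_{-\beta_a}]$. Now apply Lemma \ref{double}.
\end{proof}

\section{Periodicity}\label{sec:per}

In this section $A$ is symmetric and $\g$ is infinite dimensional. Let $\g'=[\g,\g]$ be the subalgebra generated by the $e_i$ and $f_i$. Put
\[
L=\g'/\mathfrak c,\qquad \mathfrak c=\{h\in\textstyle\sum_i kh_i\mid\alpha_j(h)=0\text{ for all }j\}.
\]
Then $L_\gamma=\g_\gamma$ for $\gamma\neq0$, and $L_0\neq0$. We also use the grading $L=\bigoplus_m L_m$ by height.

\begin{lem}\label{simple}
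The superalgebra $L$ has no graded ideals other than $0$ and $L$. For every $m\in\ZZ$ we have $L_{m+1}=\sum_i[e_i,L_m]$, and no non-zero element of $L_m$ is killed by all $\ad f_i$. The same holds with $e_i,f_i$ interchanged and $m+1$ replaced by $m-1$.
\end{lem}
\begin{proof}
By \eqref{trans}, a non-zero graded ideal contains some $h\ne0$ in $L_0$. Hence it contains $e_j$, $f_j$ and $h_j$ for some $j$. As the graph is connected, it contains all generators.

The space obtained from $\bigoplus_{l\le m}L_l$ by repeatedly applying the $\ad e_i$ is a non-zero graded ideal. So it equals $L$, which gives the formula for $L_{m+1}$. Suppose $x\neq0$ is killed by all $\ad f_i$. We may assume that $x$ is $Q$-homogeneous. Then $x$ generates an ideal whose heights are bounded below, which is impossible. The remaining claims follow by symmetry.
\end{proof}

Let $\mathcal Z_\gamma$ be the space of linear maps $L\to L$ of degree $\gamma\in Q$ which commute with $\ad L$. By Lemma \ref{simple}, a non-zero element of $\mathcal Z_\gamma$ is bijective.

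\begin{prop}\label{period}
If $k$ is finite and $(d_m)$ is bounded, then $\mathcal Z_\delta\neq0$ for some $\delta\in Q$ of positive height.
\end{prop}
\begin{proof}
Let $S_m$ be the following datum: the spaces $L_m$ and $L_{m+1}$ with their gradings by $Q/2pQ$, the maps $\ad e_i\colon L_m\to L_{m+1}$, and the maps $\ad f_i\colon L_{m+1}\to L_m$. There are only finitely many such data up to isomorphism. So there is an isomorphism $(z_m,z_{m+1})\colon S_m\to S_{m+N}$ for some $m$ and some $N>0$.

By Lemma \ref{simple}, every element of $L_{m+2}$ has the form $\sum_i[e_i,x_i]$ with $x_i\in L_{m+1}$. It vanishes if and only if all the elements
\[
\Bigl[f_j,\sum_i[e_i,x_i]\Bigr]=\pm[h_j,x_j]+\sum_i\pm[e_i,[f_j,x_i]],\qquad j\in I,
\]
vanish. The signs depend only on $i$ and $j$, and the action of $h_j$ is determined by the grading. So the right hand side can be computed within $S_m$. Therefore
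\[
z_{m+2}\Bigl(\sum_i[e_i,x_i]\Bigr)=\sum_i[e_i,z_{m+1}x_i]
\]
defines a bijection $z_{m+2}$, and $(z_{m+1},z_{m+2})$ is an isomorphism $S_{m+1}\to S_{m+N+1}$. In the same way we may pass from $m$ to $m-1$.

We obtain a bijection $z\colon L\to L$ which raises heights by $N$ and commutes with all $\ad e_i$ and $\ad f_i$. Its $Q$-homogeneous components have the same commutation property, and one of them is non-zero.
\end{proof}

\begin{prop}\label{half}
Let $k$ be arbitrary and $(d_m)$ bounded. Then there is $\delta\in Q$ such that $T=\delta^+$, the set $R$ is finite modulo $\ZZ\delta$, and all coordinates of $\delta$ are positive at every base.
\end{prop}
\begin{proof}
We first reduce to a finite field. The form $(\cdot,\cdot)$ takes finitely many values. Let $\Lambda\subseteq k$ be the subring generated by these values and the inverses of the non-zero ones. The quotient of $\Lambda$ by a maximal ideal is a finite field. Let $\bar A$ be the image of $A$ over this field.

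By \eqref{kappa}, the numbers $m_{ij}$ at any base depend only on the parities and on which values of the form vanish. Hence $A$ and $\bar A$ have the same bases, real roots and Tits cone. In particular $\g(\bar A)$ is infinite dimensional by Lemma \ref{real}. Its root multiplicities are ranks of specialized matrices, so they are at most those of $\g(A)$. We may thus assume that $k$ is finite.

Take $\delta$ from Proposition \ref{period}. Then $\Delta\cup\{0\}$ is stable under translation by $\pm\delta$, so $\Delta$ is finite modulo $\ZZ\delta$. More precisely, the positive roots are the $\beta+r\delta$ with $r\ge0$ and $\beta$ in a finite set.

Let $y\in\delta^+$. Only finitely many positive roots are negative at $y$. If a simple root is among them, reflecting at it lowers their number. So $y$ lies in the closure of a chamber. Since $T$ is open and convex, we get $\delta^+\subseteq T$. Since $T\neq V$, equality holds.

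It follows that the coordinates of $\delta$ at any base $(\beta_i)$ are $\geq0$, and that $\delta$ is not a multiple of any $\beta_j$. If the $j$-th coordinate were zero, the root $\delta-\beta_j$ would have coordinates of both signs.
\end{proof}

The passage from the centroid to a loop realization is standard, compare \cite{ABFP}.

\begin{prop}\label{loop}
Let $k=\overline{\FF}_p$ and let $(d_m)$ be bounded. Then $L\cong\bigoplus_{m\in\ZZ}\s_{m\bmod N}\otimes t^m$ for a finite dimensional simple Lie superalgebra $\s$ graded by $\ZZ/N\ZZ$.
\end{prop}
\begin{proof}
The degrees $\gamma$ with $\mathcal Z_\gamma\neq0$ form a subgroup of $Q$. It is non-trivial by Proposition \ref{period}, because $A$ is defined over a finite field. It is contained in $\Delta\cup\{0\}$, because $L_0\neq0$. So the height is injective on it, and it is infinite cyclic. Moreover $\mathcal Z_0=k$, since $\dim L_{\alpha_1}=1$. Thus $\mathcal Z=\bigoplus_\gamma\mathcal Z_\gamma=k[z^{\pm1}]$ for a homogeneous $z$ of height $N>0$.

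If $z$ were odd, computing $[zx,zy]$ in two ways would give $z^2[x,y]=-z^2[x,y]$ for all $x,y$. So $z$ is even, and $\s=L/(z-1)L$ is a finite dimensional Lie superalgebra graded by $\ZZ/N\ZZ$. The projections $L_m\to\s_{m\bmod N}$ are bijective and give the stated isomorphism.

Finally, $L$ is a graded simple module over the algebra generated by $\ad L$, and it is free of finite rank over the centralizer $\mathcal Z$. By the graded density theorem \cite[Section 2.1]{EK}, this algebra is $\End_{\mathcal Z}(L)$. Hence $\ad\s$ generates $\End(\s)$, and $\s$ is simple.
\end{proof}

\begin{cor}\label{cor:main}
Theorem \ref{thm:main} holds. Moreover, if $A$ is symmetrizable and $\g$ has finite growth, then at every base each proper principal submatrix defines a finite dimensional superalgebra.
\end{cor}
\begin{proof}
Part (1) is contained in Lemma \ref{real}. Part (3) follows from Lemma \ref{real} and Propositions \ref{bounded} and \ref{half}.

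Suppose $T$ is a halfspace. Then $\g$ is infinite dimensional. By Lemma \ref{real}, a root $\gamma$ has multiplicity one unless $\gamma^\perp$ is the boundary of $T$. If $\gamma>0$ and $\gamma^\perp$ is this boundary, then no $\gamma-\alpha_i$ is proportional to $\gamma$, so $\dim\g_\gamma\le n$ by \eqref{trans}. Hence the growth is finite, and Propositions \ref{bounded} and \ref{loop} give (2).

For the last claim we may assume that $T=\delta^+$ as in Proposition \ref{half}. Each coset of $\ZZ\delta$ contains at most one vector whose $j$-th coordinate vanishes. So a proper submatrix has finitely many real roots, and Lemma \ref{real} applies to each of its connected components with at least two vertices. The other components define finite dimensional superalgebras anyway.
\end{proof}

\section{Lie algebras of finite growth}\label{sec:lie}

From now on all $\alpha_i$ are even.

\subsection{Cartan matrices of finite and affine type}

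Suppose all bases have the same Cartan matrix $C$. Then the chambers are those of the Weyl group of $C$. So $T=V$ if $C$ is of finite type, and $T$ is a halfspace if $C$ is of affine type \cite[Propositions 3.12 and 5.8]{K90}. The matrices in Theorem \ref{thm:list}(a) are symmetric or have a tree as their graph. By Theorem \ref{thm:main} they have finite growth.

For the converse we adapt an argument which Heckenberger and Vendramin \cite[Theorem 4.2]{HV} used for finite Cartan graphs. Note that the reflection at $i$ replaces the coordinate $\gamma_i$ of a vector $\gamma\in Q$ by $\sum_{j\ne i}m_{ij}\gamma_j-\gamma_i$, and fixes the other coordinates.

\begin{lem}\label{max}
Let $A$ be symmetrizable and $\g$ of finite growth. Then there is a base whose Cartan matrix $C$ is of finite or affine type. It can be chosen such that, if $C$ is affine, the Cartan matrices at all adjacent bases are also of finite or affine type.
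\end{lem}
\begin{proof}
Put $\gamma=\alpha_1$ if $T=V$, and $\gamma=\delta$ from Proposition \ref{half} otherwise. Only finitely many coordinate vectors of $\gamma$ occur as the base varies. In the second case this holds because the coordinates of $\delta$ are determined by the classes of the base elements modulo $\ZZ\delta$.

Choose a base at which $\gamma$ has maximal height. There $\gamma\geq0$. The reflection at $i$ lowers the height by $(C\gamma)_i$, so $C\gamma\geq0$. By \cite[Theorem 4.3]{K90}, $C$ is of finite or affine type, and $C\gamma=0$ in the affine case. In that case the height is maximal at the adjacent bases as well.
\end{proof}

\subsection{Characteristic at least five}

\begin{prop}\label{five}
Let $p\geq5$. If $\g$ does not have exponential growth, then $A$ is as in Theorem \ref{thm:list}\textup{(a)}.
\end{prop}
\begin{proof}
First let $n=2$. Then $A$ is symmetrizable, and $\g$ has finite growth by Theorem \ref{thm:main}. At the base from Lemma \ref{max} we have $m_{12}m_{21}\le4$. By \eqref{kappa}, $m_{ij}<p-1$ implies that $a_{ii}\neq0$ and $a_{ij}\in\FF_p\,a_{ii}$. So the matrix at this base is integral, except possibly if $p=5$ and, say, $m_{12}=1$, $m_{21}=4$.

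In that case scale so that $(\beta_1,\beta_1)=2$ and $(\beta_1,\beta_2)=-1$, and put $x=(\beta_2,\beta_2)$. The reflection at $2$ gives $\beta_1'=\beta_1+4\beta_2$ and $\beta_2'=-\beta_2$, with
\[
(\beta_1',\beta_1')=x-1,\qquad(\beta_1',\beta_2')=x+1.
\]
The new Cartan matrix is of finite or affine type and still has $m_{21}=4$. Hence it has $m_{12}=1$, which means $x-1+2(x+1)=0$. So $x=3$, and the matrix is integral here too. By Remark \ref{rem:reg}, $A$ itself is integral.

For general $n$, apply this to the submatrix of each edge. It follows that $A$ is integral. By Proposition \ref{nonsym} it is symmetrizable, so $\g$ has finite growth. All bases have the same Cartan matrix, and it is of finite or affine type by Lemma \ref{max}.
\end{proof}

\subsection{Characteristic three}

Let $p=3$ and let $A$ be symmetric. We say that a vertex $j$ \textit{owns} the edge $ij$ if $a_{ij}=a_{jj}$. By \eqref{kappa}, $m_{ji}=1$ in this case, and $m_{ji}=2$ for the other edges at $j$.

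If the graph is the path $1,\dots,n$, we write $A=[a_{11},\dots,a_{nn};\,a_{12},\dots,a_{n-1,n}]$. The matrices in Theorem \ref{thm:list}(c), (d), (e) are then
\[
[a,a+b,b;\,a,b],\qquad[x,1,1;\,1,1],\qquad[0,1,1,1;\,1,1,1].
\]

\begin{lem}\label{rules}
Suppose every edge at $j$ is owned by one of its ends. The reflection at $j$ changes $A$ as follows, and in no other way.
\begin{enumerate}[label=\roman*)]
\item If $j$ does not own the edge $ij$, then $a_{ii}$ and $a_{ij}$ are both replaced by $a_{jj}-a_{ii}$.
\item Let $i\ne l$ be neighbours of $j$. If $j$ owns $jl$ but not $ij$, then $a_{ii}+a_{jj}$ is added to $a_{il}$. If $j$ owns neither edge, then $a_{jj}-a_{ii}-a_{ll}$ is added to $a_{il}$.
\end{enumerate}
\end{lem}
\begin{proof}
Modulo $3$, the new simple root at a neighbour $i$ is $\alpha_i+\alpha_j$ if $j$ owns $ij$, and $\alpha_i-\alpha_j$ otherwise. Now evaluate the form.
\end{proof}

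The next lemma recognizes a halfspace when the Cartan matrix varies with the base.

\begin{lem}\label{crit}
Suppose that the coordinates of some $\delta\in Q$ are positive and bounded over all bases. Suppose also that at one base the reflections at $2,\dots,n$ change neither the matrix nor the coordinates of $\delta$, and that the Cartan matrix on $\{2,\dots,n\}$ is of type $A_{n-1}$. Then $T=\delta^+$.
\end{lem}
\begin{proof}
We have $T\subseteq\delta^+$, so there are infinitely many chambers. The extreme rays of a chamber are spanned by the vectors $\omega\in\Hom(Q,\ZZ)$ of the dual basis, and the numbers $\delta(\omega)$ are coordinates of $\delta$. So the points $\omega/\delta(\omega)$ form an infinite discrete set. Hence the convex set $P=\{y\in T\mid\delta(y)=1\}$ is unbounded.

The reflections at $2,\dots,n$, viewed as linear maps, permute the bases and fix $\delta$. They generate a symmetric group which preserves $P$ and acts on $\delta^\perp$ by its reflection representation. The recession cone of $\overline P$ is non-zero and invariant. Every non-zero orbit in $\delta^\perp$ spans $\delta^\perp$ and has sum zero, so this cone is $\delta^\perp$. Thus $P$ is the whole affine hyperplane.
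\end{proof}

\begin{prop}\label{suff}
The matrices in Theorem \ref{thm:list}\textup{(b)--(e)} have finite growth. The algebra is finite dimensional in case \textup{(b)} if and only if the edge is owned, and in case \textup{(d)} if and only if $x\in\FF_3$. It is infinite dimensional in cases \textup{(c)} and \textup{(e)}.
\end{prop}
\begin{proof}
We compute with Lemma \ref{rules} and apply Theorem \ref{thm:main}.

(b) If the edge is owned at some base, then the Cartan matrix is the same at all bases, of type $A_2$ or $B_2$. Otherwise it is of type $A_1^{(1)}$ at all bases.

(c) The reflections at $1$ and $3$ fix the matrix, and the reflection at $2$ interchanges $a$ and $b$. So the Cartan matrix is always the same, and it is of affine type.

(d) For $x=\pm1$ the matrix is integral, with a Cartan matrix of finite type. For $x=0$ we obtain the Brown algebra of dimension $29$, see \cite{Sk}. The matrices at its bases are
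\begin{equation}\label{brown}
[0,1,1;\,1,1]\qquad\text{and}\qquad[0,-1,1;\,-1,1].
\end{equation}

Now let $x\notin\FF_3$. The reflections at $2$ and $3$ fix $A$, and the reflection at $1$ gives $M(x)=[x,x-1,1;\,x-1,1]$. The reflection at $3$ fixes $M(x)$. The reflection of $M(x)$ at $2$ is a triangle with diagonal entries $x,x-1,x+1$, in which the vertex with entry $s$ owns the edge to the vertex with entry $s+1$. This description is invariant under $x\mapsto x+1$. So the three reflections of the triangle are $M(x)$, $M(x+1)$ and $M(x+2)$, up to numbering. The vector $\delta=(3,2,1)$ has coordinates $(3,2,1)$, $(1,2,1)$ and $(1,1,1)$ at all bases of these three kinds, respectively. Hence Lemma \ref{crit} applies.

(e) The reflection at $1$ interchanges $A$ and $[0,-1,1,1;\,-1,1,1]$, and the other reflections fix both matrices. The vector $\delta=(4,3,2,1)$ has coordinates $(4,3,2,1)$ at all bases of the first kind and $(2,3,2,1)$ at all bases of the second kind. Again Lemma \ref{crit} applies.
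\end{proof}

\begin{prop}\label{nec}
If $p=3$, $A$ is symmetric and $\g$ has finite growth, then $A$ is as in Theorem \ref{thm:list}.
\end{prop}
\begin{proof}
We may assume that $n\geq3$, and that the Cartan matrix $C$ of $A$ is of finite or affine type (Lemma \ref{max}). If the matrix at some base is integral, we are in case (a). So assume that none is. By Corollary \ref{cor:main} and Proposition \ref{suff},
\begin{equation}\label{own}
\text{at every base, every edge is owned by one of its ends.}
\end{equation}

Let $n=3$. If the graph were a triangle, then $C$ would be of type $A_2^{(1)}$ and $A$ would be integral. So the graph is a path, with diagonal entries $x,y,z$.

Suppose $2$ owns neither edge, so $A=[x,y,z;\,x,z]$ with $x,z\ne0$. After reflection at $2$ we have $a_{13}=y-x-z$, $a_{11}=y-x$ and $a_{33}=y-z$. By \eqref{own}, $y=x+z$. This is case (c).

Suppose $2$ owns both edges, and scale so that $y=1$. If $x=1$ or $z=1$, we are in case (d). Otherwise the reflection at $1$ turns $a_{22}$ into $x-1$, and \eqref{own} for the edge $23$ gives $x=-1$. Likewise $z=-1$. Then $A$ is integral, which we excluded.

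Suppose $2$ owns exactly one edge, say $A=[x,y,z;\,y,z]$ with $y\neq z$. After reflection at $2$ we have $a_{13}=y+z$, $a_{11}=x$ and $a_{33}=y-z$. So \eqref{own} gives
\begin{equation}\label{mixed}
y+z\in\{0,x\}.
\end{equation}
If $y+z=x$, the reflection of $A$ at $1$ is $[x,z,z;\,z,z]$, which is case (d). Otherwise $y=-z$ and $x\ne0$, and so $x\notin\FF_3z$ because $A$ is not integral. The reflection at $1$ is then $[x,x+z,z;\,x+z,z]$. It has the same form as $A$ but violates \eqref{mixed}.

Now let $n\geq4$. By a \textit{triple} we mean a connected principal submatrix of size three, at any base. Triples define finite dimensional algebras. By the case $n=3$ and Proposition \ref{suff}, each triple is either integral with a Cartan matrix of finite type, or a scalar multiple of a matrix in \eqref{brown}. In particular, its graph is a path whose middle vertex has a non-zero diagonal entry.

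The second matrix in \eqref{brown} has an affine Cartan matrix. So it does not occur in $A$, since proper submatrices of $C$ are of finite type. Every edge lies in a triple and $A$ is not integral. We may therefore assume that the triple on $1,2,3$ is $[0,1,1;\,1,1]$. Then $1$ has no neighbour besides $2$, and every neighbour $l\neq1$ of $2$ has $a_{ll}=a_{2l}=1$.

Reflect at $1$. This changes only $a_{22}$ and $a_{12}$, both to $-1$. If $2$ had a neighbour $l\neq1,3$, the triple on $3,2,l$ would now be $[1,-1,1;\,1,1]$. This is of type (c), hence infinite dimensional. So $3$ has a further neighbour $4$, and the triple on $2,3,4$ is now $[-1,1,a_{44};\,1,a_{34}]$. It is not a multiple of a matrix in \eqref{brown}, in either direction. So its Cartan matrix is of finite type. As $m_{23}=2$, this forces $m_{34}=m_{43}=1$, that is, $a_{34}=a_{44}=1$.

Thus the submatrix of $A$ on $1,2,3,4$ is the one in case (e). It defines an infinite dimensional algebra, so $n=4$ by Corollary \ref{cor:main}.
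\end{proof}

\begin{cor}\label{cor:list}
Theorem \ref{thm:list} holds.
\end{cor}
\begin{proof}
The listed matrices have finite growth by the first paragraph of this section and Proposition \ref{suff}. Conversely, suppose that $\g$ does not have exponential growth. For $p\geq5$ apply Proposition \ref{five}. For $p=3$ the growth is finite by Theorem \ref{thm:main}, and we apply Proposition \ref{nec}.
\end{proof}

\begin{rem}
The infinite dimensional algebras in cases (b), (c) and (d) come in families with continuous parameters. Over $\overline{\FF}_3$ they are all twisted loop algebras in the sense of Theorem \ref{thm:main}. We have not identified the corresponding simple algebras $\s$.
\end{rem}

\end{document}
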